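\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

\title{Telling three intervals from any constant number is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $d$-interval graph, every vertex is represented by $d$ intervals of the real line, and two vertices are adjacent when their sets meet. Recognizing these graphs is \NP-complete for every $d\ge2$, and so is recognizing their balanced, unit and track variants. These results leave open whether a representation can be found efficiently when more intervals are allowed, say $d+1$ or $2^d$.

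We show that for $d\geq 3$ no constant number of intervals is enough. For every $k\ge3$, it is \NP-hard to distinguish 3-interval graphs from graphs that are not $k$-interval graphs. This holds for co-bipartite graphs, even if the yes-instances are at once balanced 3-interval graphs, unit 4-track graphs and circular 2-interval graphs. Hence every class of bounded interval number that contains one of these three classes is \NP-hard to recognize. On the way, we prove that for every $t\ge4$ it is \NP-hard to distinguish posets of dimension at most 4 from posets of dimension more than $t$. Our main tool is a lexicographic construction that turns the dimension of a poset into the interval number of a graph, up to a constant factor. The reduction starts from 2-to-1 or 4-to-1 games with perfect completeness, which were recently proved to be hard.
\end{abstract}

\section{Introduction}

\emph{Interval graphs} are the intersection graphs of intervals of the real line. A linear-time algorithm recognizes them and builds a representation~\cite{BL}, so algorithms for this class may assume that the intervals are given.

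Many objects, such as a job that is interrupted and resumed, occupy several intervals. This led Trotter and Harary~\cite{TH} and Griggs and West~\cite{GW} to \emph{$d$-interval graphs}, in which each vertex receives $d$ intervals. The least $d$ that suffices for a graph is its \emph{interval number}. Several optimization problems can be approximated on $d$-interval graphs within a factor that depends only on $d$, by algorithms that work with a representation~\cite{BHNSS,BHLR}.

Finding a representation is, however, difficult. West and Shmoys~\cite{WS} proved in 1984 that recognizing $d$-interval graphs is \NP-complete for every $d\ge2$. The natural subclasses were then treated one at a time. Gambette and Vialette~\cite{GV} dealt with balanced 2-interval graphs, Gy\'arf\'as and West~\cite{GyW} with 2-track graphs, and Jiang~\cite{Jiang} with $d$-track and unit $d$-track graphs. Finally, Ard\'evol Mart\'inez, Rizzi, Sikora and Vialette~\cite{ARSV} settled the case of unit $d$-interval graphs. As stressed in~\cite{Jiang,ARSV}, the hardness of recognizing a class says nothing about its subclasses or its superclasses, which is why each class needed a reduction of its own.

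All these theorems concern exact recognition. They are compatible with an algorithm that takes a $d$-interval graph and returns a representation with $f(d)$ intervals per vertex, for some function $f$. Such an algorithm would be good enough for the applications above, since the approximation factors would still depend only on $d$. It would also give a polynomially recognizable class between the $d$-interval graphs and the $f(d)$-interval graphs. To our knowledge, the literature does not exclude even $f(d)=d+1$.

The same question arises for the \emph{dimension} of a poset. Deciding whether the dimension is at most 3 is \NP-complete~\cite{Yan}, even for height two~\cite{FMP}. The dimension is also hard to approximate within $n^{1-\varepsilon}$~\cite{CLN}, but on instances whose dimension grows with their size $n$. Constant-factor approximations are known for special classes, such as planar posets~\cite{BHMST}. We know of no earlier result that excludes an algorithm realizing every poset of dimension $d$ with $f(d)$ linear orders.

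In this paper, we show that neither algorithm exists unless $\textsf{P}=\NP$. \emph{For every $k\geq 3$, it is \NP-hard to distinguish 3-interval graphs from graphs that are not $k$-interval graphs} (Theorem~\ref{thm:main}). \emph{For every $t\geq 4$, it is \NP-hard to distinguish posets of dimension at most 4 from posets of dimension more than $t$} (Theorem~\ref{thm:dim}). The first statement replaces the class-by-class approach by a single criterion. For example, a class of bounded interval number is \NP-hard to recognize as soon as it contains the unit 4-track graphs. We do not settle the corresponding gap problem for 2-interval graphs.

The main obstacle is that a $k$-interval representation may consist of many unrelated local pieces, and so need not contain any global solution. For instance, line graphs are unit 2-interval graphs, although they need an unbounded number of tracks~\cite{MSW}. We overcome this by substituting a poset $P$ into itself a constant number of times. In any $k$-interval representation of the resulting graph, we find a copy of $P$ on which local pieces are of no use, and we read off $4k$ linear orders that realize $P$ (Theorem~\ref{thm:transfer}). This part is elementary. The hardness of dimension rests on the $d$-to-1 conjecture with perfect completeness, proved in two preprints of 2026: by Fei, Minzer and Wang~\cite{FMW} for 4-to-1 games and by OpenAI~\cite{OAI} for 2-to-1 games. Either result is sufficient for us.

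\paragraph{Structure of the paper.}
Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:hard} contains the reduction, which goes from games to a coloring problem on oriented graphs (Section~\ref{sec:oriented}), then to dimension (Section~\ref{sec:dim}), and then to multiple interval graphs (Section~\ref{sec:interval}). Its consequences are collected in Section~\ref{sec:cor}, and Section~\ref{sec:conc} lists open questions.

\section{Definitions}\label{sec:def}

All graphs and posets are finite, all intervals are closed, and $[n]=\{1,\dots,n\}$.

A \emph{$d$-interval representation} of a graph assigns to each vertex $v$ a union $I(v)$ of $d$ disjoint intervals, so that distinct vertices $u,v$ are adjacent exactly when $I(u)\cap I(v)\neq\emptyset$. It is \emph{balanced} if, for each vertex, its $d$ intervals have equal length, and \emph{unit} if all intervals have length 1. In a \emph{$d$-track} representation there are $d$ disjoint lines, and each vertex has one interval on each. In a \emph{circular $d$-interval} representation, the line is replaced by a circle. A graph is named after the representations it admits. Placing the tracks one after another shows that (unit) $d$-track graphs are (unit) $d$-interval graphs.

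A graph is \emph{co-bipartite} if its vertices can be partitioned into two cliques, and \emph{split} if they can be partitioned into a clique and an independent set. An \emph{oriented graph} is a digraph without loops and without directed cycles of length two. Its chromatic number $\chi$ is that of the underlying graph. A \emph{homomorphism} between digraphs is a map that sends arcs to arcs.

A \emph{realizer} of a poset $P$ is a nonempty family of linear extensions such that, whenever $u\not\le v$ in $P$, the element $u$ is above $v$ in one of them. The \emph{dimension} $\dim P$ is the least size of a realizer. The \emph{incidence poset} of a graph $H$ has ground set $V(H)\cup E(H)$, and its only strict relations put each edge above its two ends.

We study the following promise problems, for fixed $k\ge3$ and $t\ge4$.

\defproblem{Gap Interval Recognition$(k)$}{A graph $G$.}{Answer yes if $G$ is a 3-interval graph, and no if $G$ is not a $k$-interval graph.}

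\defproblem{Gap Dimension$(t)$}{A poset $P$.}{Answer yes if $\dim P\le4$, and no if $\dim P>t$.}

Such a problem is \emph{\NP-hard} if some polynomial-time reduction from \textsc{3-Sat} maps satisfiable formulas to yes-instances and unsatisfiable formulas to no-instances.

\section{Hardness of approximately recognizing multiple interval graphs}\label{sec:hard}

\subsection{Hardness of coloring oriented graphs}\label{sec:oriented}

We begin with the problem that we reduce from. An \emph{$r$-to-1 game} consists of a bipartite multigraph with sides $U$ and $V$, positive edge weights of total 1, and, for each edge $e$, a map $\pi_e\colon[rn]\to[n]$ under which every element has exactly $r$ preimages. A \emph{labeling} $\lambda$ maps $U$ to $[rn]$ and $V$ to $[n]$. It \emph{satisfies} an edge $e=uv$, with $u\in U$, if $\pi_e(\lambda(u))=\lambda(v)$. The \emph{value} of the game is the largest weight of edges satisfied by one labeling.

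\begin{theorem}[{\cite[Theorem 1.6 and Appendix B]{FMW} for $r=4$; \cite{OAI} for $r=2$}]\label{thm:games}
Let $r\in\{2,4\}$. For every $\varepsilon>0$ there is an $n$ such that it is \NP-hard to distinguish $r$-to-1 games with label sets $[rn]$ and $[n]$ of value $1$ from those of value at most $\varepsilon$.
\end{theorem}

Fix either value of $r$. We need a version of approximate graph coloring in which the yes-instances map to a tournament. We obtain it by the reduction of Dinur, Mossel and Regev~\cite{DMR}, also used by Guruswami and Sandeep~\cite{GS}, with a different Markov chain. This step is only a tool for what follows.

Let $\Omega$ be a finite set with the uniform measure, and take an orthonormal basis $\varphi_0=1,\varphi_1,\dots,\varphi_{|\Omega|-1}$ of the real functions on $\Omega$. Every $f\colon\Omega^n\to\mathbb R$ can be written as $f(x)=\sum_\beta\hat f(\beta)\prod_i\varphi_{\beta_i}(x_i)$. The \emph{low-degree influence} $\Inf_i^{\le\kappa}(f)$ is the sum of $\hat f(\beta)^2$ over all $\beta$ that have $\beta_i\ne0$ and at most $\kappa$ nonzero entries. It does not depend on the basis. In particular, it is unchanged when a permutation of $\Omega$ is applied to all coordinates. If $f$ takes values in $[0,1]$, then $\sum_i\Inf_i^{\le\kappa}(f)\le\kappa$.

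Call a symmetric stochastic matrix \emph{mixing} if its eigenvalue 1 is simple and $-1$ is not an eigenvalue. The next statement is a special case of the lower bound in~\cite[Theorem 3.1]{DMR}.

\begin{theorem}[\cite{DMR}]\label{thm:dmr}
Let $M$ be a mixing matrix indexed by $\Omega$, and let $\eta>0$. There are $\delta>0$ and $\kappa\in\mathbb N$ with the following property. For every $n$, if $f,g\colon\Omega^n\to[0,1]$ have means at least $\eta$ and $\langle f,M^{\otimes n}g\rangle=0$, then some $i\in[n]$ satisfies both $\Inf_i^{\le\kappa}(f)\ge\delta$ and $\Inf_i^{\le\kappa}(g)\ge\delta$.
\end{theorem}

For a prime $p\equiv3\pmod4$, let $S$ be the set of nonzero squares of $\F_p$. The \emph{Paley tournament} $T_p$ has vertex set $\F_p$ and an arc $a\to b$ whenever $b-a\in S$. It is an oriented graph because $-1$ is not a square.

\begin{lemma}\label{lem:chain}
There are a prime $p\equiv3\pmod4$ with $p\ge7$ and a mixing matrix $M$ indexed by $\Omega=\F_p^r$ such that $M(x,y)>0$ only if $x_i+y_j\in S$ for all $i,j\in[r]$.
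\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on $\Omega$, possibly with loops, in which $x$ and $y$ are adjacent when $x_i+y_j\in S$ for all $i,j$. Write $\Gamma(A)$ for the set of vertices with a neighbor in $A$. Put $N=p^r$ and $\alpha=2^{-r^2}$. We first show that, for large $p$,
\begin{equation}\label{eq:hall}
|\Gamma(A)|>|A|\qquad\text{whenever }\emptyset\ne A\subsetneq\Omega.
\end{equation}

By Weil's bound (see~\cite{GrS}), for every $Z\subseteq\F_p$ with $|Z|\le2r$, the number of $a\in\F_p$ with $a+Z\subseteq S$ is $2^{-|Z|}p+O(\sqrt p)$. Hence, for large $p$, every degree is at least $\alpha N/2$. Moreover, a vertex with $r$ distinct entries has degree $(\alpha+o(1))N$, and two vertices with $2r$ distinct entries in total have $(\alpha^2+o(1))N$ common neighbors. These conditions exclude only $o(N)$ vertices and $o(N^2)$ pairs. If $d_A(y)$ denotes the number of neighbors of $y$ in $A$, then, uniformly in $A$,
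\[
\sum_{y\in\Omega}\bigl(d_A(y)-\alpha|A|\bigr)^2
=\sum_{x,x'\in A}|\Gamma(x)\cap\Gamma(x')|-2\alpha|A|\sum_{x\in A}|\Gamma(x)|+\alpha^2|A|^2N=o(N^3).
\]
If $|A|\ge\alpha N/2$, each $y\notin\Gamma(A)$ contributes at least $\alpha^4N^2/4$ to this sum. So $|\Gamma(A)|>(1-\alpha/2)N$ for large $p$, which proves~\eqref{eq:hall} for $\alpha N/2\le|A|\le(1-\alpha/2)N$. For smaller $A$, the minimum degree gives $|\Gamma(A)|\ge\alpha N/2>|A|$. For larger $A$, it gives $\Gamma(A)=\Omega$.

Let $\Pi$ be the set of permutations of $\Omega$ that map each vertex to one of its neighbors. If $x$ and $y$ are adjacent, then~\eqref{eq:hall} and Hall's theorem give a matching from $\Omega\setminus\{x\}$ onto $\Omega\setminus\{y\}$. Thus some member of $\Pi$ maps $x$ to $y$. Let $M$ be the average of the permutation matrices of the members of $\Pi$. It is stochastic, and it is symmetric because $\Pi$ is closed under inversion. Its positive entries are exactly the edges of $\Gamma$.

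Finally, $\Gamma$ is connected and not bipartite, since a proper component or the larger side of a bipartition would violate~\eqref{eq:hall}. By the Perron--Frobenius theorem, $M$ is mixing.
\end{proof}

From now on, $p$ and $M$ are fixed as in Lemma~\ref{lem:chain}.

\begin{lemma}\label{lem:oriented}
For every $m\geq p$, it is \NP-hard to distinguish oriented graphs that have a homomorphism to $T_p$ from oriented graphs of chromatic number more than $m$.
\end{lemma}

\begin{proof}
Let $\delta$ and $\kappa$ be given by Theorem~\ref{thm:dmr} for $\eta=1/m$, and put $\Lambda=r^2\kappa/\delta$. Take a game from Theorem~\ref{thm:games} with $\varepsilon<1/(m\Lambda^2)$, and discard its isolated vertices. We build a digraph $D$ on the pairs $(u,x)$ with $u\in U$ and $x\in\F_p^{rn}$. There is an arc $(u,x)\to(u',x')$ if the game has edges $e=uv$ and $e'=u'v$, possibly equal, such that
\[
x'_{a'}-x_a\in S\qquad\text{whenever }\pi_e(a)=\pi_{e'}(a').
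\]

If a labeling $\lambda$ satisfies all edges, then $(u,x)\mapsto x_{\lambda(u)}$ is a homomorphism to $T_p$. In particular, if $D$ is not an oriented graph, then the game does not have value 1, and we output a transitive tournament on $m+1$ vertices. Otherwise we output $D$.

It remains to show that a proper $m$-coloring of $D$ forces the value to exceed $\varepsilon$. For $u\in U$, let $\gamma(u)$ be a most frequent color among the vertices $(u,x)$. Let $f_u\colon\F_p^{rn}\to\{0,1\}$ indicate the $x$ for which $(u,x)$ has this color, so that $f_u$ has mean at least $1/m$. The list
\[
L(u)=\{a\in[rn]:\Inf_a^{\le r\kappa}(f_u)\ge\delta/r\}
\]
has at most $\Lambda$ elements. For an edge $e=uv$, group the coordinates of $f_u$ by their image under $\pi_e$. This turns $f_u$ into a function $F_e$ on $\Omega^n$. Using on $\Omega=\F_p^r$ the product of a basis for $\F_p$, we get, for every $b\in[n]$,
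\begin{equation}\label{eq:block}
\Inf_b^{\le\kappa}(F_e)\le\sum_{a\in\pi_e^{-1}(b)}\Inf_a^{\le r\kappa}(f_u).
\end{equation}

Consider edges $e=uv$ and $e'=u'v$ with $\gamma(u)=\gamma(u')$. If $M^{\otimes n}(z,y)>0$, then the vertex described by $-z$ through $e$ has an arc to the vertex described by $y$ through $e'$. Hence $F_e(-z)F_{e'}(y)=0$. So Theorem~\ref{thm:dmr} applies to $z\mapsto F_e(-z)$ and $F_{e'}$. Negation preserves influences, and~\eqref{eq:block} gives
\begin{equation}\label{eq:lists}
\pi_e(L(u))\cap\pi_{e'}(L(u'))\ne\emptyset.
\end{equation}
Taking $e=e'$ shows that no list is empty.

For each $v\in V$, choose a color such that the edges $uv$ with $\gamma(u)$ equal to this color carry at least a fraction $1/m$ of the weight at $v$. Call these edges \emph{good}, and fix one of them, $e_v=u_vv$. Label each $u\in U$ by a uniform element of $L(u)$. Label each $v\in V$ by the image under $\pi_{e_v}$ of a uniform element of $L(u_v)$. All choices are independent. By~\eqref{eq:lists}, each good edge is satisfied with probability at least $1/\Lambda^2$. The value is therefore at least $1/(m\Lambda^2)>\varepsilon$.
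\end{proof}

\subsection{Hardness of \textsc{Gap Dimension}}\label{sec:dim}

\begin{theorem}\label{thm:dim}
For every $t\ge4$, \textsc{Gap Dimension}$(t)$ is \NP-hard, even for incidence posets of graphs, and hence for posets of height two.
\end{theorem}

The idea is to join the two ends of every directed path of length two. A homomorphism to a tournament gives these ends different colors, and this keeps the dimension small. If the chromatic number is large, then the middle of some path lies between its ends in all orders of a supposed realizer, which is impossible. To get the bound 4, we apply this idea to an iterated line digraph. The effect of line digraphs on the chromatic number goes back to Harner and Entringer~\cite{HE}, and it was used for hardness of coloring in~\cite{KOWZ,GS}.

\paragraph{Construction.}
Let $D$ be an oriented graph, and put $s=p-4$. An \emph{$\ell$-walk} is a sequence $(v_0,\dots,v_\ell)$ such that $v_i\to v_{i+1}$ is an arc of $D$ for all $i<\ell$. The vertices of the graph $H$ are the $2s$-walks. For every $(2s+2)$-walk $(v_0,\dots,v_{2s+2})$, we join $(v_0,\dots,v_{2s})$ to $(v_2,\dots,v_{2s+2})$. These two walks differ because $v_0\ne v_2$. Let $P_D$ be the incidence poset of $H$. Since $s$ is a constant, it can be built in polynomial time.

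\begin{claim}\label{cl:four}
If $D$ has a homomorphism to $T_p$, then $H$ is 4-colorable.
\end{claim}

\begin{proof}
Call a sequence over $\F_p$ \emph{admissible} if consecutive entries differ. For $0\le j\le s$, we define a map $g_j$ from the admissible sequences of length $j+1$ to $[p-j]$ such that
\[
g_j(c_0,\dots,c_j)\ne g_j(c_1,\dots,c_{j+1})\qquad\text{for every admissible }(c_0,\dots,c_{j+1}).
\]
Let $g_0$ be any bijection. Suppose that $g_j$ is defined and $q=p-j\ge5$. As $\binom{q-1}{2}\ge q$, there are distinct 2-element subsets $A_1,\dots,A_q$ of $[q-1]$. Put
\[
g_{j+1}(c_0,\dots,c_{j+1})=\min(A_a\setminus A_b),\quad\text{where }a=g_j(c_0,\dots,c_j),\ b=g_j(c_1,\dots,c_{j+1}).
\]
This value is outside $A_b$, whereas $g_{j+1}(c_1,\dots,c_{j+2})$ is in $A_b$. So $g_{j+1}$ has the required property.

Let $c$ be the homomorphism. Along every walk we have $c(v_i)\ne c(v_{i+2})$, since $T_p$ is an oriented graph. Thus giving $(v_0,\dots,v_{2s})$ the color $g_s(c(v_0),c(v_2),\dots,c(v_{2s}))\in[4]$ colors $H$ properly.
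\end{proof}

The four orders in the next proof are essentially those of Agnarsson, Felsner and Trotter~\cite{AFT}, who showed that 4-colorable graphs have dimension at most 4.

\begin{lemma}\label{lem:dimyes}
If $D$ has a homomorphism to $T_p$, then $\dim P_D\le4$.
\end{lemma}

\begin{proof}
By Claim~\ref{cl:four}, we can color $H$ properly with the elements $z_0=0,z_1,z_2,z_3$ of the group $\mathbb Z_2^2$. Fix a reference order on $V(H)$. For $g\in\mathbb Z_2^2$, let $L_g$ list the color classes from top to bottom as $g+z_0,\dots,g+z_3$. Inside the top class, $L_g$ uses the reference order. Inside the other three classes, it uses the reverse order.

Let $a\ne b$ be two colors, and let $g$ and $g'=g+a+b$ be the other two. The classes $a$ and $b$ exchange their positions between $L_g$ and $L_{g'}$. So class $a$ is above class $b$ in one of these two orders, and also in $L_a$. Class $a$ appears in opposite directions in these two cases. We deduce two facts.
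\begin{enumerate}
\item[(a)] For distinct vertices $u$ and $v$, some order has $v$ above $u$.
\item[(b)] For every edge $uw$ and every vertex $v\notin\{u,w\}$, some order has $v$ above both $u$ and $w$.
\end{enumerate}
Fact (a) is immediate. For (b), let $a$ be the color of $v$. If neither $u$ nor $w$ has color $a$, take $L_a$. Otherwise, say that $u$ has color $a$ and $w$ has color $b\ne a$. One of the two orders with class $a$ above class $b$ has $v$ above $u$.

Extend each $L_g$ to $P_D$ by inserting every edge just above its higher end, below the next vertex. Let $x\not\le y$ in $P_D$. If $x$ is a vertex, then (a) or (b) puts $x$ above $y$ in some extension. If $x$ is an edge, then it has an end $v$ with $v\not\le y$. Some extension puts $v$, and hence $x$, above $y$. So the four extensions form a realizer.
\end{proof}

For the converse, define $m_0=2^t$ and $m_{i+1}=2^{m_i}$.

\begin{lemma}\label{lem:dimno}
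If $\dim P_D\le t$, then $\chi(D)\le m_{2s+1}$.
\end{lemma}

\begin{proof}
Call a coloring of the $\ell$-walks \emph{proper} if, for every $(\ell+1)$-walk, its initial and final $\ell$-walks get different colors. Let $<_1,\dots,<_t$ be a realizer. If a $(2s+1)$-walk has initial $2s$-walk $X$ and final $2s$-walk $Y$, color it with the set $\{i:X<_iY\}$.

This coloring is proper. Indeed, let $X,Y,Z$ be the three consecutive $2s$-walks in a $(2s+2)$-walk. They are distinct, and $XZ$ is an edge of $H$. If the two $(2s+1)$-walks had the same color, then $Y$ would lie between $X$ and $Z$ in every $<_i$. It would then be below the edge $XZ$ in every $<_i$, although $Y\not\le XZ$ in $P_D$.

Now suppose that the $(\ell+1)$-walks are properly colored with $q$ colors. Color each $\ell$-walk with the set of colors of the $(\ell+1)$-walks that start with it. The color of $(v_0,\dots,v_{\ell+1})$ belongs to the set of $(v_0,\dots,v_\ell)$, but not to the set of $(v_1,\dots,v_{\ell+1})$. So this is a proper coloring with $2^q$ colors. After $2s+1$ such steps, we have a proper coloring of the $0$-walks, that is, of $D$, with $m_{2s+1}$ colors.
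\end{proof}

Theorem~\ref{thm:dim} follows from Lemmas~\ref{lem:dimyes} and~\ref{lem:dimno}, and from Lemma~\ref{lem:oriented} with $m=\max(p,m_{2s+1})$.

\subsection{Hardness of \textsc{Gap Interval Recognition}}\label{sec:interval}

We come to the main result.

\begin{theorem}\label{thm:main}
For every $k\ge3$, \textsc{Gap Interval Recognition}$(k)$ is \NP-hard. This remains true for co-bipartite graphs, with yes-instances that are at the same time balanced 3-interval graphs, unit 4-track graphs and circular 2-interval graphs.
\end{theorem}

It follows at once from Theorem~\ref{thm:dim}, with $t=4k$, and from the next statement.

\begin{theorem}\label{thm:transfer}
For every fixed $k\geq1$, one can construct in polynomial time, from a nonempty poset $P$, a co-bipartite graph $G_k(P)$ with the following properties.
\begin{enumerate}
\item If $\dim P\le4$, then $G_k(P)$ is a balanced 3-interval graph, a unit 4-track graph and a circular 2-interval graph.
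\item If $\dim P\le3$, then $G_k(P)$ is a 2-interval graph and a unit 3-track graph.
\item If $G_k(P)$ is a $k$-interval graph, then $\dim P\le4k$.
\end{enumerate}
\end{theorem}

The correspondence between linear extensions and co-bipartite interval graphs is classical~\cite{Yan,Cogis}. So is the fact that lexicographic sums preserve dimension~\cite{Hir}; for their effect on local dimension, see~\cite{Lewis}. The new point is property~3: a lexicographic power whose exponent depends only on $k$ forces an arbitrary $k$-interval representation to contain a small realizer.

\paragraph{Construction.}
Put $C=4k^4$ and $h=(C+1)^{2k+1}$. Our alphabet is $\Sigma=P\times\{0,1\}$. We order it by $(u,i)<(v,j)$ if $u<v$ in $P$, or if $u=v$ and $i<j$. For words $x,y\in\Sigma^h$, we write $x\preceq y$ if $x=y$, or if $x_j<y_j$ at the first position $j$ where they differ. The graph $G_k(P)$ consists of two disjoint cliques
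\[
A=\{a_x:x\in\Sigma^h\}\qquad\text{and}\qquad B=\{b_y:y\in\Sigma^h\},
\]
together with the edges $a_xb_y$ for all pairs with $x\not\preceq y$. It has $2(2|P|)^h$ vertices.

\begin{lemma}\label{lem:yes}
The graph $G_k(P)$ has properties 1 and 2 of Theorem~\ref{thm:transfer}.
\end{lemma}

\begin{proof}
Take a realizer of $P$ with four members, repetitions allowed. In each member, replace every $u$ by $(u,0)<(u,1)$, and order $\Sigma^h$ lexicographically by the resulting order of $\Sigma$. These four linear orders realize $\preceq$. Let $N=|\Sigma^h|$, and let $\rho_i(x)\in[N]$ be the rank of $x$ in the $i$th order. For two words $x$ and $y$, write
\[
\alpha_i=\frac{\rho_i(x)}{N+1},\qquad \beta_i=\frac{\rho_i(y)+1/2}{N+1}.
\]
These numbers lie in $(0,1)$; the first depends only on $x$ and the second only on $y$. We have
\begin{equation}\label{eq:adj}
a_xb_y\text{ is an edge}\iff\alpha_i\ge\beta_i\text{ for some }i\in[4].
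\end{equation}
In each representation below, the sets of $A$ share a point, the sets of $B$ share a point, and $I(a_x)$ meets $I(b_y)$ exactly under condition~\eqref{eq:adj}.

\emph{Four unit tracks.} On track $i$, give $a_x$ the interval $[\alpha_i-1,\alpha_i]$ and $b_y$ the interval $[\beta_i,\beta_i+1]$.

\emph{Two arcs.} On the circle $\mathbb R/4\mathbb Z$, let
\[
I(a_x)=[-\alpha_4,\alpha_1]\cup[2-\alpha_2,2+\alpha_3],\qquad
I(b_y)=[\beta_1,2-\beta_2]\cup[2+\beta_3,4-\beta_4].
\]

\emph{Three balanced intervals.} With $\mu=\alpha_3+\alpha_4$ and $\nu=2-\beta_1-\beta_2$, let
\begin{align*}
I(a_x)&=[\alpha_1-\mu,\alpha_1]\cup[2-\alpha_2,2-\alpha_2+\mu]\cup[10-\alpha_3,10+\alpha_4],\\
I(b_y)&=[\beta_1,2-\beta_2]\cup[10-\beta_3-\nu,10-\beta_3]\cup[10+\beta_4,10+\beta_4+\nu].
\end{align*}
The intervals of $a_x$ have length $\mu$ and those of $b_y$ have length $\nu$.

If $\dim P\le3$, then the fourth order is not needed. We drop the fourth track. On the circle, we set $\alpha_4=0$ and $\beta_4=1/2$ for all words, and cut at the point $15/4$, which no arc covers.
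\end{proof}

The proof of property~3 needs two tools. The first concerns piercing. A set of points \emph{pierces} a family if it meets every member. We use the following theorem of Alon~\cite{Alon}, a variant of a result of Kaiser~\cite{Kaiser}: \emph{if a finite family of nonempty sets, each a union of at most $k$ intervals, has no $q+1$ pairwise disjoint members, then it is pierced by $2k^2q$ points.}

\begin{claim}\label{cl:pierce}
Let $\mathcal F$ and $\mathcal F'$ be finite nonempty families of unions of at most $k$ intervals. If every member of $\mathcal F$ meets every member of $\mathcal F'$, then one of the two families is pierced by $4k^3$ points.
\end{claim}

\begin{proof}
Otherwise, by Alon's theorem, each family has $2k+1$ pairwise disjoint members. Their connected components form two families of at most $k(2k+1)$ pairwise disjoint intervals each. There are at least $(2k+1)^2$ intersecting pairs between these two families. Charge each pair to its interval with the smaller right endpoint, breaking ties arbitrarily. This endpoint lies in the other interval of the pair, so no interval is charged twice. Hence $(2k+1)^2\le2k(2k+1)$, a contradiction.
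\end{proof}

The second tool is the usual pigeonhole principle for complete subtrees. A \emph{tree of height $1$} is a set consisting of one word of $\Sigma^h$. A \emph{tree of height $m+1$} is a set $X=\bigcup_{\sigma\in\Sigma}X_\sigma$ such that, for some possibly empty word $w$, each $X_\sigma$ is a tree of height $m$ whose words all begin with $w\sigma$. The sets $X_\sigma$ are the \emph{branches} of $X$. For example, $\Sigma^h$ is a tree of height $h+1$. The branches reproduce the order of $\Sigma$: if $\sigma\ne\tau$, $x\in X_\sigma$ and $y\in X_\tau$, then
\begin{equation}\label{eq:branch}
a_xb_y\text{ is an edge}\iff\sigma\not<\tau.
\end{equation}

For $Y\subseteq\Sigma^h$, let $\hgt(Y)$ be the largest height of a tree contained in $Y$, with $\hgt(\emptyset)=0$. Passing to branches shows that $Y$ also contains trees of all smaller positive heights. It is essential that the next bound does not depend on $|\Sigma|$.

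\begin{claim}\label{cl:height}
For all $Y,Y'\subseteq\Sigma^h$, we have $\hgt(Y\cup Y')\le\hgt(Y)+\hgt(Y')$.
\end{claim}

\begin{proof}
We prove by induction on $m$ that a tree $X\subseteq Y\cup Y'$ of height $m$ satisfies $\hgt(X\cap Y)+\hgt(X\cap Y')\ge m$. This is clear if $m=1$ or $X\cap Y=\emptyset$. Otherwise, let $q=\hgt(X\cap Y)\ge1$. If every $X_\sigma\cap Y$ contained a tree of height $q$, then the union of these trees would be a tree of height $q+1$ in $X\cap Y$. So some branch has $\hgt(X_\sigma\cap Y)\le q-1$. By induction, $\hgt(X_\sigma\cap Y')\ge(m-1)-(q-1)=m-q$.
\end{proof}

We can now prove property~3, in a form that ignores the edges inside $A$ and inside $B$.

\begin{lemma}\label{lem:no}
Suppose that each vertex $v$ of $G_k(P)$ is assigned a union $I(v)$ of $k$ intervals, so that $I(a_x)\cap I(b_y)\ne\emptyset$ if and only if $x\not\preceq y$. Then $\dim P\le4k$.
\end{lemma}

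\begin{proof}
Each word $x$ owns $2k$ intervals, namely $k$ for $a_x$ and $k$ for $b_x$. Number them $J_1(x),\dots,J_{2k}(x)$, with those of $a_x$ first. We call the indices \emph{slots}: the first $k$ are \emph{$A$-slots} and the others are \emph{$B$-slots}. A slot $i$ is \emph{anchored} in a set $Y\subseteq\Sigma^h$ if the intervals $J_i(x)$, for $x\in Y$, have a common point. It is then anchored in every subset of $Y$.

For $0\le j\le2k$, put $h_j=(C+1)^{2k+1-j}$. Thus $h_0=h$, $h_{2k}\ge2$, and $h_j-1\ge Ch_{j+1}$ for $j<2k$. Let $j$ be the largest index for which some tree of height at least $h_j$ has at least $j$ anchored slots. Such an index exists, since $\Sigma^h$ is a witness for $j=0$. Fix such a tree $X$. From now on, ``anchored'' means anchored in $X$.

\begin{claim}\label{cl:anchor}
Let $\sigma\ne\tau$ be letters with $\sigma\not<\tau$. There are $x\in X_\sigma$ and $y\in X_\tau$ such that an interval of $a_x$ meets an interval of $b_y$, and at least one of these two intervals is in an anchored slot.
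\end{claim}

\begin{proof}[Proof of the claim]
Suppose not. For $x\in X_\sigma$, let $K(x)$ be the union of the intervals of $a_x$ in non-anchored slots. For $y\in X_\tau$, define $K'(y)$ in the same way from $b_y$. By~\eqref{eq:branch}, all the pairs $a_xb_y$ are edges. By our assumption, every $K(x)$ therefore meets every $K'(y)$. In particular, some slot is not anchored, so $j<2k$.

By Claim~\ref{cl:pierce}, one of the two families is pierced by $4k^3$ points. Say that it is the family of the sets $K(x)$; the other case is the same, with $X_\tau$ and the $B$-slots. Then $X_\sigma$ is covered by the sets
\[
Y_{z,i}=\{x\in X_\sigma:z\in J_i(x)\},
\]
where $z$ is a piercing point and $i$ is a non-anchored $A$-slot. There are at most $4k^4=C$ such sets. By Claim~\ref{cl:height}, one of them contains a tree of height at least $(h_j-1)/C\ge h_{j+1}$. In this tree, the slot $i$ is anchored, and so are all slots anchored in $X$. This contradicts the maximality of $j$.
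\end{proof}

For each anchored slot $i$, fix a point $z_i$ common to all $J_i(x)$ with $x\in X$. For each of the two closed half-lines $R$ with endpoint $z_i$, we define a relation $F_{i,R}\subseteq P\times P$. If $i$ is an $A$-slot, then $(u,v)\in F_{i,R}$ when
\[
R\cap\bigcup_{x\in X_{(u,0)}}J_i(x)\qquad\text{meets}\qquad\bigcup_{y\in X_{(v,1)}}I(b_y).
\]
If $i$ is a $B$-slot, then $(u,v)\in F_{i,R}$ when
\[
\bigcup_{x\in X_{(u,0)}}I(a_x)\qquad\text{meets}\qquad R\cap\bigcup_{y\in X_{(v,1)}}J_i(y).
\]
This defines at most $4k$ relations. They have three properties.
\begin{enumerate}
\item[(i)] \emph{No relation contains a pair $(u,v)$ with $u\le v$.} For such a pair, $(u,0)<(v,1)$. By~\eqref{eq:branch}, no set $I(a_x)$ with $x\in X_{(u,0)}$ meets a set $I(b_y)$ with $y\in X_{(v,1)}$.
\item[(ii)] \emph{Every pair $(u,v)$ with $u\not\le v$ is in some relation.} Apply Claim~\ref{cl:anchor} to $\sigma=(u,0)$ and $\tau=(v,1)$. Take the anchored slot that it provides, and a half-line that contains a common point of the two intervals.
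\item[(iii)] \emph{For each relation $F$, the sets $F(u)=\{v:(u,v)\in F\}$ are totally ordered by inclusion.} The sets of the form $R\cap\bigcup J_i(\cdot)$ above are subintervals of $R$ that contain its endpoint $z_i$, so they are nested. For either kind of slot, it follows that $(u,v),(u',v')\in F$ implies $(u,v')\in F$ or $(u',v)\in F$. This is equivalent to the statement.
\end{enumerate}

We finish with the standard alternating-cycle argument (see~\cite{Trotter}). For one of our relations $F$, consider the digraph on $P$ with an arc $u\to v$ whenever $u<v$, and an arc $v\to u$ whenever $(u,v)\in F$. A directed cycle must use arcs of the second kind. It thus gives pairs $(u_1,v_1),\dots,(u_q,v_q)\in F$ with $u_l\le v_{l+1}$ for all $l$, where indices are taken modulo $q$. Choose $l$ with $F(u_l)$ largest. By (iii), $v_{l+1}\in F(u_{l+1})\subseteq F(u_l)$, which contradicts (i).

So the digraph is acyclic. Any topological order of it is a linear extension of $P$ that puts $u$ above $v$ for all $(u,v)\in F$. By (ii), these at most $4k$ linear extensions form a realizer.
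\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:transfer}, and with it Theorem~\ref{thm:main}.

\subsection{Consequences and generalizations}\label{sec:cor}

The first consequence is a general criterion for the hardness of recognition.

\begin{corollary}\label{cor:sandwich}
Let $\mathcal C$ be a class of graphs of bounded interval number. Suppose that $\mathcal C$ contains all balanced 3-interval graphs, or all unit 4-track graphs, or all circular 2-interval graphs. Then recognizing $\mathcal C$ is \NP-hard, even among co-bipartite graphs.
\end{corollary}

\begin{proof}
Choose $k\ge3$ such that all members of $\mathcal C$ are $k$-interval graphs. The yes-instances of Theorem~\ref{thm:main} belong to $\mathcal C$, and the no-instances do not.
\end{proof}

For $d\ge4$, this applies to the $d$-interval, balanced $d$-interval, unit $d$-interval, $d$-track and unit $d$-track graphs. It also applies to every class lying between two of these, even with different values of $d$.

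\begin{corollary}\label{cor:search}
Let $f$ and $g$ be any functions from $\mathbb N$ to $\mathbb N$. Unless $\textsf{\upshape P}=\NP$, no algorithm computes, for every $n$-vertex graph of interval number $d$, an $f(d)$-interval representation in time $O(n^{g(d)})$. Likewise, no algorithm computes, for every $n$-element poset of dimension $d$, a realizer of size $f(d)$ in time $O(n^{g(d)})$.
\end{corollary}

\begin{proof}
Put $k=\max\{3,f(1),f(2),f(3)\}$. Run the algorithm for the polynomial number of steps that it needs on graphs of interval number at most 3. Accept if it has produced a valid representation with at most $k$ intervals per vertex. This solves \textsc{Gap Interval Recognition}$(k)$. The same argument applies to posets, by Theorem~\ref{thm:dim}.
\end{proof}

The theorem also limits structural descriptions. A characterization of 3-interval graphs by efficiently checkable obstructions is unlikely to exist, even one that is only approximate.

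\begin{corollary}\label{cor:obstruction}
Let $k\ge3$. Unless $\NP=\textsf{\upshape coNP}$, no graph property in \NP{} holds for all graphs of interval number more than $k$ and fails for all 3-interval graphs.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, unsatisfiability would reduce to testing this property.
\end{proof}

Finally, the gap persists on split graphs, and therefore on chordal graphs.

\begin{corollary}\label{cor:split}
For every $k\ge4$, it is \NP-hard to distinguish split graphs that are 4-track graphs from split graphs that are not $k$-interval graphs.
\end{corollary}

\begin{proof}
Delete from $G_k(P)$ all edges inside $B$. Lemma~\ref{lem:no} still applies. If $\dim P\le4$, use the notation of Lemma~\ref{lem:yes}. On track $i$, represent $a_x$ by $[0,\alpha_i]$ and $b_y$ by $[\beta_i,\beta_i+\frac1{4(N+1)}]$. The intervals of $B$ are pairwise disjoint, and~\eqref{eq:adj} gives the correct edges between $A$ and $B$. We conclude by Theorem~\ref{thm:dim}.
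\end{proof}

\section{Concluding remarks}\label{sec:conc}

From three intervals per vertex on, no constant amount of slack makes the recognition of multiple interval graphs tractable, unless $\textsf{P}=\NP$. The same holds from four unit intervals on, and for poset dimension from four on.

The smallest cases remain open. Is there a constant $k$ such that a $k$-interval representation of any 2-interval graph can be found in polynomial time? The question is also open for unit 2-interval and unit 3-interval graphs. By Theorem~\ref{thm:transfer}, a positive answer for 2-interval graphs, or for unit 3-interval graphs, would separate in polynomial time the posets of dimension at most 3 from those of dimension more than $4k$. Dimension 3 is therefore the natural next case.

Our reduction is polynomial for each fixed $k$, but its exponent grows very quickly with $k$. It would be interesting to determine the smallest function $k(n)$ such that every $n$-vertex 3-interval graph can be represented with $k(n)$ intervals per vertex in polynomial time.

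\begin{thebibliography}{99}\small
\bibitem{AFT} G. Agnarsson, S. Felsner, and W. T. Trotter. The maximum number of edges in a graph of bounded dimension, with applications to ring theory. \emph{Discrete Math.} 201, 1999.
\bibitem{Alon} N. Alon. Piercing $d$-intervals. \emph{Discrete Comput. Geom.} 19, 1998.
\bibitem{ARSV} V. Ard\'evol Mart\'inez, R. Rizzi, F. Sikora, and S. Vialette. Recognizing unit multiple intervals is hard. In \emph{ISAAC}, 2023. arXiv:2309.11908.
\bibitem{BHNSS} R. Bar-Yehuda, M. M. Halld\'orsson, J. Naor, H. Shachnai, and I. Shapira. Scheduling split intervals. \emph{SIAM J. Comput.} 36, 2006.
\bibitem{BHMST} H. S. Blake, J. Hodor, P. Micek, M. T. Seweryn, and W. T. Trotter. Planarity and dimension II. arXiv:2607.09294, 2026.
\bibitem{BL} K. S. Booth and G. S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. Syst. Sci.} 13, 1976.
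\bibitem{BHLR} A. Butman, D. Hermelin, M. Lewenstein, and D. Rawitz. Optimization problems in multiple-interval graphs. \emph{ACM Trans. Algorithms} 6, 2010.
\bibitem{CLN} P. Chalermsook, B. Laekhanukit, and D. Nanongkai. Graph products revisited: tight approximation hardness of induced matching, poset dimension and more. In \emph{SODA}, 2013.
\bibitem{Cogis} O. Cogis. On the Ferrers dimension of a digraph. \emph{Discrete Math.} 38, 1982.
\bibitem{DMR} I. Dinur, E. Mossel, and O. Regev. Conditional hardness for approximate coloring. \emph{SIAM J. Comput.} 39, 2009. Numbering as in arXiv:cs/0504062.
\bibitem{FMW} Y. Fei, D. Minzer, and S. Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378, 2026.
\bibitem{FMP} S. Felsner, I. Musta\c{t}\u{a}, and M. Pergel. The complexity of the partial order dimension problem: closing the gap. \emph{SIAM J. Discrete Math.} 31, 2017.
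\bibitem{GV} P. Gambette and S. Vialette. On restrictions of balanced 2-interval graphs. In \emph{WG}, 2007.
\bibitem{GrS} R. L. Graham and J. H. Spencer. A constructive solution to a tournament problem. \emph{Canad. Math. Bull.} 14, 1971.
\bibitem{GW} J. R. Griggs and D. B. West. Extremal values of the interval number of a graph. \emph{SIAM J. Algebraic Discrete Methods} 1, 1980.
\bibitem{GS} V. Guruswami and S. Sandeep. $d$-to-1 hardness of coloring 3-colorable graphs with $O(1)$ colors. In \emph{ICALP}, 2020.
\bibitem{GyW} A. Gy\'arf\'as and D. B. West. Multitrack interval graphs. \emph{Congr. Numer.} 109, 1995.
\bibitem{HE} C. C. Harner and R. C. Entringer. Arc colorings of digraphs. \emph{J. Combin. Theory Ser. B} 13, 1972.
\bibitem{Hir} T. Hiraguchi. On the dimension of partially ordered sets. \emph{Sci. Rep. Kanazawa Univ.} 1, 1951.
\bibitem{Jiang} M. Jiang. Recognizing $d$-interval graphs and $d$-track interval graphs. \emph{Algorithmica} 66, 2013.
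\bibitem{Kaiser} T. Kaiser. Transversals of $d$-intervals. \emph{Discrete Comput. Geom.} 18, 1997.
\bibitem{KOWZ} A. Krokhin, J. Opr\v{s}al, M. Wrochna, and S. \v{Z}ivn\'y. Topology and adjunction in promise constraint satisfaction. \emph{SIAM J. Comput.} 52, 2023.
\bibitem{Lewis} D. Lewis. The local dimension of suborders of the Boolean lattice. arXiv:2001.08628, 2020.
\bibitem{MSW} K. G. Milans, D. Stolee, and D. B. West. Ordered Ramsey theory and track representations of graphs. \emph{J. Comb.} 6, 2015.
\bibitem{OAI} OpenAI. Perfect completeness for 2-to-1 games. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{Trotter} W. T. Trotter. \emph{Combinatorics and Partially Ordered Sets: Dimension Theory}. Johns Hopkins University Press, 1992.
\bibitem{TH} W. T. Trotter and F. Harary. On double and multiple interval graphs. \emph{J. Graph Theory} 3, 1979.
\bibitem{WS} D. B. West and D. B. Shmoys. Recognizing graphs with fixed interval number is NP-complete. \emph{Discrete Appl. Math.} 8, 1984.
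\bibitem{Yan} M. Yannakakis. The complexity of the partial order dimension problem. \emph{SIAM J. Algebraic Discrete Methods} 3, 1982.
\end{thebibliography}

\end{document}
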